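\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{result}{Result}[section]
\newtheorem{assumption}{Assumption}

\title{A bounded number of big jumps\\ for stochastic fluid networks with Weibullian tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study overflow in a $d$-node fluid network fed by compound Poisson processes with Weibullian jumps of shape $\alpha\in(0,1)$. Bazhba, Rhee and Zwart expressed the decay rate as an infinite-dimensional variational problem, and conjectured that in many networks a finite, network-dependent number of big jumps is optimal. We prove this for every network, with a bound that depends only on $d$ and $\alpha$. We also remove their assumption that one of the monitored nodes has exogenous input. For acyclic networks $2^d-1$ jumps suffice for all $\alpha$. With feedback, the dependence on $\alpha$ is unavoidable: in eight-node networks the optimal number of jumps can tend to infinity as $\alpha\uparrow1$.
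\end{abstract}

\section{Introduction}

In a single queue with subexponential input, a large backlog is typically the work of one big job. A network can behave differently, because a node may fill up only when several of its feeders are saturated together, or in a particular order. Tail asymptotics for heavy-tailed networks were obtained by \cite{BF04} and \cite{BFL05}, and recently, for busy periods, by \cite{FMY25}. \cite{CBRZ19} treated overflow caused by several jobs in fluid networks with regularly varying input. For Weibullian input the sizes of the jobs matter as well as their number, and decay rates become concave minimization problems; see \cite{BBRZ19} for the multiple server queue and \cite{BBRZ20} for the underlying sample-path theory.

The work closest to ours is \cite{BRZ22}, referred to below as BRZ. Their Theorem~4.1 gives logarithmic asymptotics for the probability that a nonnegative linear combination of the buffer contents is large, provided that some node with positive weight has exogenous input. The decay rate is an infimum over paths with countably many jumps. They conjecture that in many instances there is an optimal path with at most $k$ jumps per node, for some $k$ depending on the network. They prove this for the two-node tandem, with $k=1$, and show by a three-node example that $k=1$ does not always suffice. We are not aware of any later progress on the conjecture.

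We prove it for arbitrary routing, and in a stronger form. There is a number $k_*(d,\alpha)$ that bounds the total number of jumps of \emph{every} optimal path in \emph{every} network with $d$ nodes. It does not depend on the routing, the service rates, the tail constants, the weights, the overflow level or the time horizon. Theorem~\ref{thm:main} therefore gives the decay rate as the value of a finite-dimensional program. It covers all weights and all levels, and it shows that, given overflow, at most $k_*$ jobs are big with overwhelming probability. For acyclic networks we obtain the explicit bound $2^d-1$. In general no bound in terms of $d$ alone exists: with eight nodes one may need a constant times $\beta/\log\beta$ jumps, where $\beta=1/(1-\alpha)$. Our general upper bound comes from a nested recursion and is far larger than this. We do not determine the true order of growth.

The proof merges early jumps, which lowers the cost but may lower the final buffer content, and then repairs the loss by enlarging later jumps. Two of its ingredients have precedents. Concavity is used to pass to extreme points in Section~5 of BRZ, and \cite{GPT26} bound the number of big jumps in a sum of stretched-exponential vectors by the dimension. Dividing time into rounds in which every coordinate visits zero is an idea from the study of reflected Brownian motion; see \cite{BC20} and \cite{BB20}. The contraction obtained there degenerates when fluid is slow to leave the network. We replace it by an exact repair argument (Lemma~\ref{lem:repair}), which uses only the \emph{number} of values that certain sensitivities can take. This is what makes the bound uniform.

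Section~\ref{sec:model} sets up the model and recalls the results we need. Section~\ref{sec:jumps} bounds the number of jumps, Section~\ref{sec:overflow} derives the overflow asymptotics, and Section~\ref{sec:example} presents the eight-node example. The longer proofs are in Section~\ref{sec:proofs}, and an appendix verifies three elementary lemmas. Results of BRZ are numbered as in the arXiv version.

\section{Model description and preliminary results}\label{sec:model}

\subsection{The model}

The nodes are $1,\dots,d$. Those in a nonempty set $\cJ$ receive independent unit-rate compound Poisson inputs $J_i$, and $J_i\equiv0$ for $i\notin\cJ$. Let $\gamma_i$ be the mean of $J_i(1)$.

\begin{assumption}
For $i\in\cJ$, a job at node $i$ has size at least $x$ with probability $e^{-c_iL(x)x^\alpha}$. Here $\alpha\in(0,1)$, $c_i>0$, $L$ is slowly varying, and $L(x)x^{\alpha-1}$ is eventually non-increasing.
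\end{assumption}

Node $i$ has capacity $r_i$ and sends a fraction $q_{ij}$ of its output to node $j$. The matrix $Q=[q_{ij}]$ is substochastic, has zero diagonal, and satisfies $Q^m\to0$. Put $\cQ=\mathrm I-Q^\intercal$ and $\kappa=\gamma-\cQ r$. Inequalities and absolute values of vectors are taken coordinatewise. The matrix $\cQ$ and each of its principal submatrices $\cQ_{BB}$ has non-positive off-diagonal entries, nonnegative column sums and a nonnegative inverse.

\begin{assumption}\label{as:stable}
The network starts empty, and $r>\cQ^{-1}\gamma$.
\end{assumption}

The buffer content is the reflection $\phi(J-\cQ r\cdot e)$, where $e(t)=t$ and $\phi$ is recalled below. For a fixed horizon $T>0$ we consider the scaled processes
\[
X_n(t)=J(nt)/n-t\cQ r,\qquad Z_n=\phi(X_n),\qquad t\in[0,T].
\]

\subsection{The reflection map}

Let $X$ be c\`adl\`ag, with $X(0)\ge0$ and no downward jumps. A nonnegative non-decreasing function $\hat Y$ is a \emph{feasible regulator} for $X$ if $X+\cQ\hat Y\ge0$.

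\begin{result}[\citealp{HR81}; \citealp{W02}, Sections 14.2--14.3]\label{res:refl}
There is a least feasible regulator $Y$. It is continuous, and it is the only feasible regulator with $Y(0)=0$ for which $Z=\phi(X)\triangleq X+\cQ Y$ satisfies $\int Z_j\,dY_j=0$ for all $j$. Both $Y$ and $Z$ are Lipschitz functions of $X$ in the uniform norm.
\end{result}

We say that $(Y,Z)$ is \emph{driven} by $X$. Two consequences of uniqueness will be used without comment. First, the solution can be restarted at any time $s$ from the state $Z(s-)$. Statements about increments on $[s,t)$ include the jump at $s$. Second, for a set $B$ of nodes, $(Y_B,Z_B)$ is the solution for the matrix $\cQ_{BB}$ driven by $X_B+\cQ_{BB^c}Y_{B^c}$. Everything in this subsection applies to such subnetworks. Below, $(Y',Z')$ is driven by $X'$.

\begin{result}[\citealp{KW96}; \citealp{R00}]\label{res:comp}
If $X'-X$ is nonnegative and non-decreasing, then $Z'\ge Z$ and $Y-Y'$ is non-decreasing.
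\end{result}

The next two lemmas are standard; for the second, compare \cite{CM91}. Proofs are given in Appendix~\ref{app}.

\begin{lemma}\label{lem:contr}
If $X'-X$ is non-decreasing on $[s,t)$, then $\|(Z-Z')^+(t-)\|_1\le\|(Z-Z')^+(s-)\|_1$.
\end{lemma}

\begin{lemma}\label{lem:affine}
Let $X(u)=z+\lambda u$ with $z\ge0$ and $\lambda\in\R^d$. Then $Y(u)$ is the least $y\ge0$ such that $X(u)+\cQ y\ge0$. The function $Y$ has at most $d+1$ affine pieces, and $Y_j(u)>0$ implies $Z_j(u)=0$.
\end{lemma}

\subsection{Paths and large deviations}

A \emph{jump} is a triple $(i,u,x)\in\cJ\times[0,T]\times(0,\infty)$, consisting of a node, a time and a size. Its \emph{cost} is $c_ix^\alpha$. Let $\cP$ be the set of paths
\begin{equation}\label{eq:path}
\xi(t)=\kappa t+\sum_kx_k\mathbf e_{i_k}\one\{u_k\le t\}\qquad\text{with}\qquad I(\xi)\triangleq\sum_kc_{i_k}x_k^\alpha<\infty .
\end{equation}
Here $\mathbf e_i$ is the $i$th unit vector, the sum is countable, the pairs $(i_k,u_k)$ are distinct, and $\xi(0-)=0$. The set $\cP$ is the effective domain of the rate function $\tilde I^{(d)}$ of BRZ, and $I$ is that rate function. The following lemma is also proved in Appendix~\ref{app}.

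\begin{lemma}\label{lem:compact}
Let $\xi^m\in\cP$ have bounded costs. List the jumps of each $\xi^m$ by decreasing size, padding with jumps of size zero. Along a subsequence, the $k$th jump converges to a limit $(i_k,u_k,x_k)$ for every $k$. The path $\xi$ built from these limits satisfies $\phi(z+\xi^m)(T)\to\phi(z+\xi)(T)$ for all $z\ge0$, and
\[
I(\xi)\le\sum_kc_{i_k}x_k^\alpha\le\liminf_mI(\xi^m).
\]
The first inequality is strict if two limits of positive size have the same node and time.
\end{lemma}

For $b\in\R_+^d$ define
\[
f(\xi)=b^\intercal\phi(\xi)(T),\qquad V^*(y)=\inf\{I(\xi):\xi\in\cP,\ f(\xi)\ge y\}.
\]
By Lemma~\ref{lem:compact} the infimum is attained when it is finite; a minimizer is called an \emph{optimal path}. Let $\mathbb S\supset\cP$ be the set of c\`adl\`ag $\xi$ for which $\xi+\cQ r\cdot e$ is nonnegative and non-decreasing. Equip it with the product $J_1$ metric, and write $A^\epsilon$ for the closed $\epsilon$-neighbourhood of $A$. Set $a_n=L(n)n^\alpha$.

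\begin{result}[\citealp{BBRZ20}; BRZ, Theorem 2.1, Lemma 2.3, Result 2.5 and Section 4]\label{res:ldp}
The function $f$ is Lipschitz on $\mathbb S$. For measurable $A\subseteq\mathbb S$,
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}a_n^{-1}\log\P(X_n\in A)\le-\lim_{\epsilon\downarrow0}\inf_{\xi\in\cP\cap A^\epsilon}I(\xi).
\end{equation}
For all $b\in\R_+^d$ and $y>0$, all limit points of $a_n^{-1}\log\P(b^\intercal Z_n(T)\ge y)$ lie between $-V^*(y+)$ and $-V^*(y-)$. If $b_i>0$ for some $i\in\cJ$, then $V^*$ is finite and continuous.
\end{result}

The two-sided bound is the first half of the proof of Theorem~4.1 in BRZ, which makes no use of their hypothesis on $b$. \cite{BBRZ20} exclude jumps at times $0$ and $T$. Allowing them only weakens \eqref{eq:upper}, and by Lemma~\ref{lem:compact} it does not affect the two-sided bound.

\section{The number of big jumps}\label{sec:jumps}

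The results of this section are deterministic. The first one compares whole vectors of buffer contents, in the same spirit as Lemma~5.1 of BRZ for the two-node tandem.

\begin{theorem}\label{thm:reduce}
For all $d\ge1$ and $\alpha\in(0,1)$ there is an integer $k_*=k_*(d,\alpha)$ with the following property. Consider any network with $d$ nodes, any $T>0$ and any initial content $z\ge0$. If $\xi\in\cP$ has more than $k_*$ jumps, possibly infinitely many, then there is $\tilde\xi\in\cP$ with at most $k_*$ jumps such that
\[
I(\tilde\xi)<I(\xi)\qquad\text{and}\qquad\phi(z+\tilde\xi)(T)\ge\phi(z+\xi)(T).
\]
\end{theorem}

Given $z$, say that $\xi'$ \emph{dominates} $\xi$ if $\phi(z+\xi')(T)\ge\phi(z+\xi)(T)$. Call a path with finitely many jumps \emph{efficient} if it is not dominated by a strictly cheaper path with at most as many jumps. The main work is the following proposition, proved in Sections~\ref{sec:rigid}--\ref{sec:prop}.

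\begin{proposition}\label{prop:eff}
The number of jumps of an efficient path is at most a constant $k_*(d,\alpha)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
We first show that every $\xi\in\cP$ is dominated by a path with at most $k_*$ jumps and no greater cost. If $\xi$ has $m<\infty$ jumps, minimize the cost over the dominating paths with at most $m$ jumps. A minimizer exists by Lemma~\ref{lem:compact}, and it is efficient. If $\xi$ has infinitely many jumps, apply this to the paths that keep only its $m$ largest jumps, and let $m\to\infty$ using Lemma~\ref{lem:compact}.

Now let $\xi$ have more than $k_*$ jumps, and put $Z=\phi(z+\xi)$. Choose $0=t_0<\dots<t_m=T$ so that more than $k_*$ jumps occur at these times, and keep those jumps. On each $[t_{l-1},t_l]$, apply the first paragraph to the jumps in the open interval, with initial content $Z(t_{l-1})$. By Result~\ref{res:comp}, the resulting path dominates $\xi$. It costs no more than $\xi$, and its number of jumps is finite and exceeds $k_*$. So it is not efficient, and a strictly cheaper path dominates it. Apply the first paragraph to that path.
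\end{proof}

Without feedback there is an explicit bound that is free of $\alpha$. Suppose that the graph with an edge $i\to j$ whenever $q_{ij}>0$ is acyclic. Let $p_i=1+\sum_{j:q_{ij}>0}p_j$ be the number of directed paths that start at $i$. Then $\sum_ip_i\le2^d-1$, and in a tandem $p_i=d-i+1$. The next result is proved in Section~\ref{sec:acyclic}.

\begin{theorem}\label{thm:acyclic}
In an acyclic network, let $\xi\in\cP$ have more than $p_i$ jumps at some node $i$. Then there is $\tilde\xi\in\cP$ with at most $p_j$ jumps at each node $j$ such that $I(\tilde\xi)<I(\xi)$ and $\phi(\tilde\xi)(T)=\phi(\xi)(T)$.
\end{theorem}

\section{Asymptotics for overflow probabilities}\label{sec:overflow}

If no monitored node has exogenous input, then $b^\intercal Z_n(T)$ is bounded, and we need to know the bound. Let $\cN=\cJ^c$, and let $v$ be the least nonnegative vector such that $w\triangleq\kappa_\cN+\cQ_{\cN\cN}v\ge0$. By Lemma~\ref{lem:affine}, $v_jw_j=0$ for all $j$. The number $w_j$ is the rate at which node $j$ fills when all nodes of $\cJ$ work at full capacity. Define
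\[
y_{\max}=\begin{cases}\infty&\text{if $b_i>0$ for some $i\in\cJ$},\\ T\,b_\cN^\intercal w&\text{otherwise.}\end{cases}
\]
The following lemma is proved in Section~\ref{sec:cont}.

\begin{lemma}\label{lem:cont}
The function $V^*$ is finite and continuous on $[0,y_{\max})$. If $y>0$ and $y\ge y_{\max}$, then $\P(b^\intercal Z_n(T)\ge y)=0$ for every $n$.
\end{lemma}

Consider the finite-dimensional program
\begin{equation}\label{eq:program}
P^*_{y,m}=\inf\Big\{\sum_{k=1}^mc_{i_k}x_k^\alpha:\ f\Big(\kappa e+\sum_{k=1}^mx_k\mathbf e_{i_k}\one_{[u_k,T]}\Big)\ge y,\ \ i_k\in\cJ,\ u_k\in[0,T],\ x_k\ge0\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Consider any network with $d$ nodes, and let $T>0$, $b\in\R_+^d$ and $y>0$. If $y\ge y_{\max}$, the event $\{b^\intercal Z_n(T)\ge y\}$ has probability zero. If $y<y_{\max}$, the following hold with $k_*=k_*(d,\alpha)$.
\begin{itemize}
\item[i)] Every optimal path has at most $k_*$ jumps in total, and
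\[
\lim_{n\to\infty}\frac1{L(n)n^\alpha}\log\P\big(b^\intercal Z_n(T)\ge y\big)=-V^*(y)=-P^*_{y,k_*}>-\infty .
\]
\item[ii)] For $\eta>0$, let $H_n$ be the number of jobs of size at least $\eta n$ that arrive in $[0,nT]$. Then
\[
\limsup_{n\to\infty}\frac1{L(n)n^\alpha}\log\P\big(H_n>k_*\,\big|\,b^\intercal Z_n(T)\ge y\big)<0 .
\]
\end{itemize}
In an acyclic network, $k_*$ may be replaced by $\sum_{i\in\cJ}p_i\le2^d-1$.
\end{theorem}

\begin{proof}
The case $y\ge y_{\max}$ is part of Lemma~\ref{lem:cont}. For $y<y_{\max}$, that lemma and Result~\ref{res:ldp} show that the limit is $-V^*(y)$. Optimal paths exist. Since $b\ge0$, Theorem~\ref{thm:reduce} shows that each has at most $k_*$ jumps, and so $V^*(y)=P^*_{y,k_*}$.

For ii), let $A$ be the set of $\xi\in\mathbb S$ that satisfy $f(\xi)\ge y$ and have more than $k_*$ jumps of size at least $\eta$, counted over all nodes. By \eqref{eq:upper} and i), it suffices to show that $\lim_{\epsilon\downarrow0}\inf_{\cP\cap A^\epsilon}I>V^*(y)$. Otherwise there are $\xi^m\in\cP$ with $\limsup I(\xi^m)\le V^*(y)$ and $\liminf f(\xi^m)\ge y$, each with more than $k_*$ jumps of size at least $\eta/2$. The limit $\xi$ from Lemma~\ref{lem:compact} is then optimal, and the first inequality in that lemma is an equality. So no two limiting jumps of positive size coincide, and $\xi$ has more than $k_*$ jumps. This contradicts i).

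For acyclic networks use Theorem~\ref{thm:acyclic} in place of Theorem~\ref{thm:reduce}.
\end{proof}

The program $(P_{y,k})$ of BRZ allows $k$ jumps at each node, so its value lies between $V^*(y)$ and \eqref{eq:program} with $m=k$. Their conjecture thus holds for all networks, with $k=k_*(d,\alpha)$.

\section{An eight-node example}\label{sec:example}

We now show that the dependence of $k_*$ on $\alpha$ cannot be removed.

\begin{theorem}\label{thm:lower}
Let $N$ be a positive multiple of $16$ such that $512N\log(2N)<\beta=1/(1-\alpha)$. Then there are a network with eight nodes, weights $b$ and a level $y<y_{\max}=\infty$ for which every optimal path has at least $N/16$ jumps. In particular, there is an absolute constant $c>0$ such that $k_*(8,\alpha)\ge c\beta/\log\beta$ for all $\alpha$ close to $1$.
\end{theorem}

Two sources feed a nearly closed loop of two nodes, whose regulator rewards switching between the sources. The other four nodes cancel this reward unless there are many switches.

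\begin{proof}
Take $T=1$, $\cJ=\{1,2\}$, $c_1=c_2=1$ and $q=1-1/(4N)$. The nonzero routing fractions are
\[
q_{13}=q_{15}=q_{17}=q_{24}=q_{26}=q_{27}=\tfrac13,\qquad q_{34}=q_{43}=q,\qquad q_{58}=q_{68}=\tfrac1{32},\qquad q_{78}=1 .
\]
Let $\rho=(6,6,4N,4N,1,1,2,\frac1{128N})^\intercal$ and $r=\rho+\cQ^{-1}\gamma$. Then Assumption~\ref{as:stable} holds and $\kappa=-\cQ\rho$. Finally take
\[
b=(1,0,4N,4N,0,0,0,8N)^\intercal,\qquad y=8N\kappa_8+\tfrac18 .
\]

Let $(Y,Z)$ be driven by $\xi\in\cP$. For $i=1,2$, let $U_i(t)$ be the time during $[0,t]$ at which $Z_i>0$, and put $g_i(t)=2U_i(t)-t$. Then $Y_i(t)=6(t-U_i(t))$, and
\begin{gather*}
Z_3=g_1+Y_3-qY_4,\qquad Z_4=g_2+Y_4-qY_3,\qquad Z_5=g_1+Y_5,\qquad Z_6=g_2+Y_6,\\
Z_7=g_1+g_2+Y_7,\qquad Z_8=\kappa_8e-\tfrac1{32}(Y_5+Y_6)-Y_7+Y_8 .
\end{gather*}
Write $U=U_1(1)+U_2(1)$, $W=Y_5(1)+Y_6(1)=\max(-g_1)+\max(-g_2)$ and $M=Y_7(1)=\max(-g_1-g_2)$. Then
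\begin{equation}\label{eq:obj}
f(\xi)=8N\kappa_8+Z_1(1)+8N(U-1)+\Delta+8NY_8(1),\qquad\Delta\triangleq Y_3(1)+Y_4(1)-\tfrac N4W-8NM .
\end{equation}
Since $\rho e$ is a feasible regulator, $0\le8NY_8(1)\le1/16$.

\emph{A path with many jumps.} Put $h=1/(2N)$, and place jumps of size $6h$ at times $0,h,\dots,1-h$, alternately at nodes $1$ and $2$. Then $g_1=-g_2$ moves from $0$ to $h$ and back $N$ times. So $U=1$, $M=0$ and $W=h$. At each peak of $g_1$ we have $Y_4\ge h+qY_3$, and at each trough $Y_3\ge qY_4$. Hence $Y_4(1)\ge hNq^{2N}\ge1/4$, so that $\Delta\ge1/8$ and $f(\xi)\ge y$. This path costs $6^\alpha(2N)^{1-\alpha}$.

\emph{Paths with few jumps.} Let $\xi$ have fewer than $N/16$ jumps. Then $(g_1,g_2)$ has at most $N/8$ affine pieces. By Lemma~\ref{lem:affine}, if $Y_3$ or $Y_4$ increases on a piece, then the corresponding node is empty at the end of that piece. If only $Y_3$ increases, then at the end $Y_3=-g_1+qY_4\le W+Y_4$, and likewise for $Y_4$. If both increase, then at the end
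\[
Y_3=\frac{q(-g_1-g_2)+(1-q)(-g_1)}{1-q^2}\le4NM+W,
\]
and the same bound holds for $Y_4$. By induction over the pieces, $\max(Y_3(1),Y_4(1))\le4NM+NW/8$. Thus $\Delta\le0$.

The total size $m$ of the jumps is at least $Z_1(1)+6U$, so $Z_1(1)+8NU\le4Nm/3$. If $f(\xi)\ge y$, then \eqref{eq:obj} gives $m\ge6(1+\frac1{128N})$. The condition on $N$ implies $\alpha>1/2$, and so
\[
I(\xi)\ge m^\alpha\ge6^\alpha e^{1/(512N)}>6^\alpha(2N)^{1-\alpha}.
\]
Hence $\xi$ is not optimal.
\end{proof}

\section{Complementary proofs}\label{sec:proofs}

In Sections~\ref{sec:rigid}--\ref{sec:prop} we fix an initial content $z$ and an efficient path $\xi$, and $(Y,Z)$ is driven by $z+\xi$. The cost of jump $k$ is denoted by $\theta_k=c_{i_k}x_k^\alpha$. Node $j$ is \emph{empty at $u$} if $Z_j(u-)=0$. The set of such times $u$ is closed, because $Z$ only jumps upwards.

From here on $n$ denotes a bound on a number of jumps. Put
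\[
P=(n+1)(d+1),\qquad\chi(n)=2^{5dP}(dP)^2,\qquad C=\log(2d+1).
\]
Suppose that $[s,t)$ contains at most $n$ jumps. By Lemma~\ref{lem:affine}, there is a partition $s=v_0<\dots<v_P=t$ such that $Y$ is affine on each piece and the jumps occur only at partition points. We call such a partition \emph{regular}.

\subsection{Ratios of costs}\label{sec:rigid}

\begin{lemma}\label{lem:rigid}
For each $n$ there is a set $\mathcal D_n\subset\R$, depending only on $n$ and the network parameters, such that $|\mathcal D_n|\le\chi(n)$ and the following holds. If $[s,t)$ contains at most $n$ jumps, then among any $2d+2$ of them there are two, with costs $\theta\ge\theta'$, for which $\log(\theta/\theta')$ is within distance $C$ of $\mathcal D_n$.
\end{lemma}

\begin{proof}
Take a regular partition. Put $z^p=Z(v_p-)$, $\tau^p=v_p-v_{p-1}$ and $y^p=Y(v_p)-Y(v_{p-1})$, and let $x^p$ be the vector of jump sizes at $v_{p-1}$. These quantities form a vector $\omega$ with at most $5dP$ coordinates. It lies in the polyhedral cone $\mathcal K$ of nonnegative solutions of
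\[
z^p=z^{p-1}+x^p+\tau^p\kappa+\cQ y^p,\qquad1\le p\le P .
\]
If $y_j^p>0$, then $z_j^{p-1}=x_j^p=z_j^p=0$. This is a condition on the support of $\omega$ only. So every point of $\mathcal K$ with the same support describes, by affine interpolation, a solution of the reflection problem with the same number of jumps at the same nodes.

Write $\omega$ as a positive combination of generators $\omega_1,\dots,\omega_m$ of extreme rays of $\mathcal K$. Their supports lie in that of $\omega$. Consider the linear maps
\[
\partial(\omega)=\Big(z^0,z^P,\sum_p\tau^p\Big)\in\R^{2d+1},\qquad x(\omega)=(x^p)_{p\le P}.
\]
Let $\nu$ lie in the span of the $\omega_l$ and satisfy $\partial(\nu)=0$. For small $\epsilon$, both $\omega\pm\epsilon\nu$ can be substituted for $\omega$ on $[s,t)$ without changing $Z(T)$ or the number of jumps. If $x(\nu)\ne0$, one of them is cheaper by strict concavity, contrary to efficiency. Hence $x(\nu)=0$.

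By Carath\'eodory's theorem for cones, $\partial(\omega)=\sum_l\lambda_l\partial(\omega_l)$ with $\lambda_l\ge0$ and at most $2d+1$ nonzero terms. By the previous paragraph, also $x(\omega)=\sum_l\lambda_lx(\omega_l)$. So for each jump $k$ there is an index $l$ with $\lambda_l>0$ and
\[
x_k/(2d+1)\le\lambda_lx_k(\omega_l)\le x_k .
\]
Among $2d+2$ jumps, two share the same $l$, say $k$ and $k'$. Then $\log(\theta_k/\theta_{k'})$ is within $C$ of
\[
\log\frac{c_{i_k}x_k(\omega_l)^\alpha}{c_{i_{k'}}x_{k'}(\omega_l)^\alpha}.
\]
Let $\mathcal D_n$ consist of all finite numbers of this form, over all extreme rays of $\mathcal K$ and all ordered pairs of size coordinates at nodes of $\cJ$. An extreme ray is determined by its support, so $|\mathcal D_n|\le2^{5dP}(dP)^2$.
\end{proof}

\subsection{Repairing a loss of fluid}\label{sec:repair}

We first show that a stable subnetwork without jumps is empty after $d$ rounds.

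\begin{lemma}\label{lem:flush}
Let $B$ be a set of nodes with $\cQ_{BB}^{-1}\kappa_B<0$. Let $(Y^0,Z^0)$ be the solution for the matrix $\cQ_{BB}$ driven by a continuous piecewise affine function $X^0$ with $\dot X^0\le\kappa_B$. If $t_0<\dots<t_d$ and each coordinate of $Z^0$ vanishes somewhere in each $[t_{l-1},t_l]$, then $Z^0(t_d)=0$.
\end{lemma}

\begin{proof}
Suppose that the coordinates in $D\subsetneq B$ vanish identically from $t_{l-1}$ on, where $D$ may be empty. Put $G=B\setminus D$. It suffices to find a coordinate in $G$ that vanishes from $t_l$ on.

Eliminate $\dot Y^0_D$ from the equation $\dot Z_D^0=0$. Since $-\cQ_{GD}\cQ_{DD}^{-1}\ge0$, this gives $\dot Z_G^0\le\tilde\kappa+\tilde\cQ\dot Y_G^0$, where
\[
\tilde\kappa=\kappa_G-\cQ_{GD}\cQ_{DD}^{-1}\kappa_D,\qquad\tilde\cQ=\cQ_{GG}-\cQ_{GD}\cQ_{DD}^{-1}\cQ_{DG}.
\]
We have $\tilde\cQ^{-1}=(\cQ_{BB}^{-1})_{GG}\ge0$ and $\tilde\cQ^{-1}\tilde\kappa=(\cQ_{BB}^{-1}\kappa_B)_G<0$. So $\tilde\kappa_j<0$ for some $j\in G$. The off-diagonal entries of $\tilde\cQ$ are non-positive, and $\dot Y_j^0=0$ while $Z_j^0>0$. Hence $Z_j^0$ decreases whenever it is positive, and it stays at zero after its visit to zero in $[t_{l-1},t_l]$.
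\end{proof}

Let $E$ be a set of nodes. An interval $[s,s')$ is an \emph{$(E,n)$-block} if it contains at most $n$ jumps and has a partition $s=t_0<\dots<t_{d+1}=s'$ such that each node of $E$ is empty at some time in each $[t_{l-1},t_l]$.

\begin{lemma}\label{lem:repair}
For each $n$ there is a set $\mathcal G_n\subset(0,\infty)$, depending only on $n$ and $Q$, such that $|\mathcal G_n|\le\chi(n)$ and the following holds. Let $[s,s')$ be an $(E,n)$-block. Let $(Y',Z')$ be driven by $z+\xi'$, where the jumps of $\xi'\in\cP$ in $[s,s')$ are those of $\xi$ with sizes enlarged to $x_k+\delta_k$, $\delta_k\ge0$. Suppose that $Y_j$ and $Y_j'$ are constant on $[s,s']$ for $j\notin E$, and define the deficit
\begin{equation}\label{eq:deficit}
\varepsilon(u)=\sum_{j\in E}\big(Z_j(u-)-Z_j'(u-)\big)^+ .
\end{equation}
If $\varepsilon(s')>0$, then there are a jump $k$ in $[s,s')$ and a number $g\in\mathcal G_n$ such that
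\begin{equation}\label{eq:witness}
g\,\delta_k\le\varepsilon(s)\qquad\text{and}\qquad\varepsilon(s')\le dn\,g\,x_k .
\end{equation}
\end{lemma}

\begin{proof}
On $[s,s']$ the coordinates in $E$ form a network of their own under both inputs. So we may assume that $E$ is the set of all nodes. Put $t=t_d$, and let $\sigma_a\in[t,s']$ be the first time from $t$ on at which node $a$ is empty. Let $\mathcal A$ be the set of nodes $a$ for which $Y_a'$ is not constant on $[t,\sigma_a]$.

\emph{Step 1: only the deficit at nodes of $\mathcal A$ can survive.} For $u\in[t,s']$ put
\[
\hat Z(u)=Z'(u-)+\sum_{a\notin\mathcal A}Z_a(t-)\,\mathbf e_a\one\{u<\sigma_a\},\qquad\hat\varepsilon(u)=\|(Z(u-)-\hat Z(u))^+\|_1 .
\]
Between consecutive times $\sigma_a$, the added vector is constant and is supported on nodes whose regulator $Y_a'$ is constant. So the sum of $Z'$ and this vector is again a solution, and $\hat\varepsilon$ does not increase, by Lemma~\ref{lem:contr}. Dropping the $a$th term at time $\sigma_a$ does not change $\hat\varepsilon$, because $Z_a(\sigma_a-)=0$. Thus
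\[
\varepsilon(s')=\hat\varepsilon(s')\le\hat\varepsilon(t)\le\sum_{a\in\mathcal A}Z_a(t-).
\]
We fix $a\in\mathcal A$ with $\varepsilon(s')\le d\,Z_a(t-)$.

\emph{Step 2: little of the added fluid is on its way to $a$ at time $t$.} Choose $t^*\in(t,\sigma_a)$, interior to an affine piece of $(Y',Z')$, with $\dot Y_a'(t^*)>0$. Let $B=\{j:\dot Y_j'(t^*)>0\}$. Then $Z_B'=0$ near $t^*$, and so $\cQ_{BB}^{-1}\kappa_B=-\dot Y_B'(t^*)<0$. Put $\rho=1/(\cQ_{BB}^{-1})_{aa}$, and let $h_j=\rho(\cQ_{BB}^{-1})_{aj}$ for $j\in B$ and $h_j=0$ otherwise. This is the probability that the Markov chain with transition matrix $Q$, started at $j$, reaches $a$ before leaving $B$. So $0\le h\le\one$ and $h_a=1$. Moreover $(h^\intercal\cQ)_j\le0$ for $j\ne a$.

Let $(Y^+,Z^+)$ be the solution on $[s,s')$ that has the increments of $\xi'$ as input and starts from $Z^+(s-)=Z(s-)$. By Lemma~\ref{lem:contr} and $Z_B'(t^*)=0$, we have $h^\intercal Z^+(t^*)\le\varepsilon(s)$. By Result~\ref{res:comp}, $Y-Y^+$ is non-decreasing. Since $t^*<\sigma_a$, the regulator $Y_a$ is constant on $[t,t^*]$, and hence so is $Y_a-Y_a^+$. It follows that
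\[
d\,[h^\intercal(Z^+-Z)]=h^\intercal d(\xi'-\xi)-h^\intercal\cQ\,d(Y-Y^+)\ge0\qquad\text{on }[t,t^*].
\]
Therefore
\begin{equation}\label{eq:surplus}
h^\intercal(Z^+-Z)(t-)\le\varepsilon(s).
\end{equation}

\emph{Step 3: a convex function of the jump sizes.} Let $x$ and $\delta$ be the vectors indexed by the jumps in $[s,t)$. For a vector $x'\ge0$ of alternative sizes, let $(Y^{x'},Z^{x'})$ be the solution on $[s,t)$ for the matrix $\cQ_{BB}$ driven by
\[
X^{x'}(u)=Z_B(s-)+\kappa_B(u-s)+\sum_{k:\,i_k\in B}x_k'\mathbf e_{i_k}\one\{u_k\le u\}+\cQ_{BB^c}\big(Y_{B^c}(u)-Y_{B^c}(s)\big).
\]
Note that $Y_{B^c}$ is held fixed here. Define
\[
\Phi(x')=h_B^\intercal Z^{x'}(t-)=h_B^\intercal X^{x'}(t-)+\rho\,Y_a^{x'}(t).
\]
We have $Z^x=Z_B$. By Result~\ref{res:comp}, $\Phi$ is non-decreasing, and $Z^{x+\delta}\le Z_B^+$ because $\cQ_{BB^c}(Y^+-Y)_{B^c}$ is non-decreasing. Also $Z^0(u)\le Z_B(u-)$ on $[s,t]$, so Lemma~\ref{lem:flush} applies to $Z^0$. Together with \eqref{eq:surplus}, this gives
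\begin{equation}\label{eq:Phi}
\Phi(0)=0,\qquad\Phi(x)\ge Z_a(t-),\qquad\Phi(x+\delta)-\Phi(x)\le\varepsilon(s).
\end{equation}

Take a regular partition of $[s,t)$. Then
\[
Y_a^{x'}(t)=\min\big\{y_a^P:\ 0\le y^1\le\dots\le y^P,\ \ \cQ_{BB}y^p\ge-X^{x'}(v_p-)\text{ for }1\le p\le P\big\}.
\]
Indeed, the values $Y^{x'}(v_p)$ satisfy these constraints. Conversely, the affine interpolation of any solution, with $y^0=0$, is a feasible regulator, since $X^{x'}$ is affine on each piece and only jumps upwards.

By linear programming duality, this minimum is the maximum of finitely many linear functions of the right-hand sides, one for each vertex of the dual polyhedron. That polyhedron depends only on $Q$, $B$, $a$ and $P$, and has at most $2^{2dP}$ vertices. So $\Phi$ is convex. It has a subgradient $(g_k)$ at $x$ in which each $g_k$ is determined by $B$, $a$, a dual vertex, the node $i_k$, and the index $p$ with $u_k=v_{p-1}$. Let $\mathcal G_n$ be the set of all positive numbers that can arise in this way. Then $|\mathcal G_n|\le2^d\cdot d\cdot2^{2dP}\cdot dP\le\chi(n)$.

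Since $\Phi$ is non-decreasing and $x>0$, each $g_k$ is nonnegative. Convexity and \eqref{eq:Phi} give
\[
Z_a(t-)\le\sum_kg_kx_k,\qquad\sum_kg_k\delta_k\le\varepsilon(s).
\]
Choosing $k$ to maximize $g_kx_k$ yields \eqref{eq:witness}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:eff}}\label{sec:prop}

\begin{lemma}\label{lem:blocks}
For each $n$ there is an integer $\Lambda(n)$, depending only on $n$, $d$ and $\alpha$, for which the following situation is impossible: an interval $[s,t)$ is the union of $\Lambda(n)$ consecutive $(E,n)$-blocks, each block contains a jump, and no node outside $E$ is empty at any time in $[s,t]$.
\end{lemma}

\begin{proof}
Suppose that we have $\Lambda$ such blocks, numbered $1,\dots,\Lambda$. With $\beta=1/(1-\alpha)$, set
\[
K=dn+1,\qquad F=2d\chi(n)+1,\qquad\Gamma=e^{4C},\qquad N=d+1+\lceil\beta\rceil\Gamma FnK .
\]
For $l\ge N$, let $\vartheta(l)$ be the $N$th largest of the costs of the jumps in blocks $1,\dots,l$. This is non-decreasing in $l$, and fewer than $N$ jumps in these blocks cost more than $\vartheta(l)$.

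A \emph{chain of length $m$} consists of blocks $N<l_1<\dots<l_m$ and a threshold $0<\vartheta\le\Gamma\vartheta(l_1-1)$, subject to the following condition. Let $M_p$ be the maximum of $\vartheta$ and the costs in blocks $l_1,\dots,l_p$, with $M_0=\vartheta$. Then for $0\le p<m$, no jump in block $l_{p+1}$ has its cost in the open interval
\begin{equation}\label{eq:forbidden}
\big(\vartheta,\ \vartheta(M_p/\vartheta)^\beta\big).
\end{equation}

\emph{Step 1: there is no chain of length $F$.} Given such a chain, we build a path $\xi'$ as follows. At each node, merge all jumps in blocks $1,\dots,l_1-1$ into one jump at time $s$. Enlarge each jump $k$ in block $l_{p+1}$, $0\le p<F$, by
\[
\delta_k=\begin{cases}K(\vartheta/c_{i_k})^{1/\alpha}&\text{if $\theta_k\le\vartheta$ (a \emph{light} jump)},\\ K(M_p/c_{i_k})^{1/\alpha}&\text{if $\theta_k>\vartheta$ (a \emph{heavy} jump).}\end{cases}
\]
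All other jumps are unchanged. The number of jumps does not increase.

The path $\xi'$ is strictly cheaper than $\xi$. If $x_1$ is the largest of some numbers $x_k>0$, concavity gives $(\sum_kx_k)^\alpha\le x_1^\alpha+\alpha\sum_{k\ne1}x_k^\alpha$. At least $N$ of the merged jumps cost at least $\vartheta/\Gamma$, so merging saves at least $(N-d)\vartheta/(\beta\Gamma)>FnK\vartheta$. Enlarging a light jump costs at most $c_{i_k}\delta_k^\alpha\le K\vartheta$. For a heavy jump, \eqref{eq:forbidden} gives $M_p/\theta_k\le(\vartheta/\theta_k)^\alpha$. So enlarging it costs at most
\[
\theta_k\delta_k/x_k=K\theta_k(M_p/\theta_k)^{1/\alpha}\le K\vartheta .
\]
At most $Fn$ jumps are enlarged, so the saving exceeds the extra cost.

We claim that $\xi'$ dominates $\xi$. We have $\xi'\ge\xi$, with equality before $s$. Hence $Y'\le Y$ and $Y'(s)=Y(s)$. For $j\notin E$ the regulator $Y_j$ is constant on $[s,t]$, and therefore $Y_j'=Y_j$ there. Consequently
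\[
Z_j'(t-)-Z_j(t-)=(\xi'-\xi)_j(t-)+\sum_iq_{ij}(Y_i-Y_i')(t)\ge0,\qquad j\notin E .
\]
By Lemma~\ref{lem:contr}, applied to the subnetwork $E$, the deficit \eqref{eq:deficit} is non-increasing from the start of block $l_1$ until $t$. Suppose that $\varepsilon(t)>0$. Then Lemma~\ref{lem:repair} provides a pair $(k,g)$ in each of the $F$ blocks of the chain. As $F>2d|\mathcal G_n|$, two of these pairs have the same $g$, the same node and the same type, light or heavy. Let $k$ be the earlier of the two jumps and $k'$ the later. By \eqref{eq:witness} and the monotonicity of $\varepsilon$,
\[
g\,\delta_{k'}\le dn\,g\,x_k .
\]
But for either type our choice gives $\delta_{k'}\ge Kx_k>dn\,x_k$. Hence $\varepsilon(t)=0$ and $Z'(t-)\ge Z(t-)$. Result~\ref{res:comp} now gives $Z'(T)\ge Z(T)$, contrary to the efficiency of $\xi$.

\emph{Step 2: costs grow.} For $N\le l\le\Lambda-N-F$ we have
\begin{equation}\label{eq:growth}
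\vartheta(l+N+F)>\Gamma\vartheta(l).
\end{equation}
Otherwise $F$ of the blocks $l+1,\dots,l+N+F$ contain no jump that costs more than $\Gamma\vartheta(l)$. With this threshold they form a chain, contrary to Step~1.

\emph{Step 3: long chains exist.} We construct integers $\Lambda_m\ge N+F$, depending only on $m$, $n$, $d$ and $\alpha$, with the following property. Whenever $N\le l\le\Lambda-\Lambda_m$, the blocks $l+1,\dots,l+\Lambda_m$ contain a chain of length $m$ with
\begin{equation}\label{eq:span}
\vartheta(l)\le\vartheta\le M_m\le\vartheta(l+\Lambda_m).
\end{equation}
For $m=1$, take $\Lambda_1=N+F$, $\vartheta=\vartheta(l)$, and a block with no cost above $\vartheta(l+\Lambda_1)$.

Suppose that $\Lambda_m$ has been found. Put $H=N+2d+2$ and $n'=nH\Lambda_m$, and call $H\Lambda_m$ consecutive blocks a \emph{stretch}. Consider the stretch that follows a block $l'\ge N$, and put $\sigma_j=\log\vartheta(l'+j\Lambda_m)$ for $0\le j\le H$. By \eqref{eq:growth}, these numbers increase by more than $4C$ at each step. So $e^{\sigma_1},\dots,e^{\sigma_H}$ are the costs of $H$ different jumps, and all of them exceed $\vartheta(l')$. Fewer than $N$ of these jumps precede the stretch, and hence at least $2d+2$ lie in it. Lemma~\ref{lem:rigid} gives $j<j'$ and $D\in\mathcal D_{n'}$ with $|\sigma_{j'}-\sigma_j-D|\le C$. Then $D>3C$, and so
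\[
\tfrac23D\le\sigma_{j'}-\sigma_j\le\tfrac43D .
\]
By induction, the stretch contains a chain of length $m$ with $\sigma_j\le\log\vartheta\le\log M_m\le\sigma_{j'}$. A later block extends this chain unless one of its costs lies in \eqref{eq:forbidden} with $p=m$. The logarithm of such a cost lies in
\begin{equation}\label{eq:bad}
\big[\sigma_j,\ \sigma_j+\tfrac43\beta D\big].
\end{equation}

Put $U=n(2\lceil\beta\rceil+1)+1$ and $\Lambda_{m+1}=U\chi(n')H\Lambda_m+N$. Divide the blocks $l+1,\dots,l+\Lambda_{m+1}$ into $U\chi(n')$ stretches and $N$ final blocks. Some $U$ stretches have the same $D$. Since $\vartheta(\cdot)$ is non-decreasing, the left endpoints of their intervals \eqref{eq:bad} are at least $\frac23D$ apart. So any real number lies in at most $2\beta+1$ of these intervals. One of the $N$ final blocks has no cost above $\vartheta(l+\Lambda_{m+1})$. It has at most $n$ jumps, so it fails to extend at most $n(2\beta+1)<U$ of our $U$ chains. This gives a chain of length $m+1$ that satisfies \eqref{eq:span}.

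With $\Lambda=\Lambda(n)\triangleq N+\Lambda_F$, Step~3 contradicts Step~1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eff}]
Define $m_{-1}=1$ and, for $0\le j\le d$,
\[
n_j=d(d+1)m_{j-1},\qquad m_j=(d+1)\Lambda(n_j)\,m_{j-1}.
\]
Put $k_*=d\,m_d$. An \emph{epoch} is a time at which $\xi$ jumps; it carries at most $d$ jumps. Call $[s,t)\subset[0,T]$ a \emph{$j$-window} if it contains exactly $m_j$ epochs and at most $j$ nodes are ever empty in $[s,t]$. There is no $(-1)$-window.

Suppose that $\xi$ has more than $k_*$ jumps. Then it has more than $m_d$ epochs, so a $d$-window exists. Let $j\ge0$ be minimal such that a $j$-window $[s,t)$ exists, and let $E$ be the set of nodes that are ever empty in $[s,t]$. Cut $[s,t)$ into $(d+1)\Lambda(n_j)$ half-open intervals with $m_{j-1}$ epochs each. None of them is a $(j-1)$-window. As $|E|\le j$, every node of $E$ is empty at some time in the closure of each of them. Grouping the intervals $d+1$ at a time gives $\Lambda(n_j)$ consecutive $(E,n_j)$-blocks, each containing a jump. This contradicts Lemma~\ref{lem:blocks}.
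\end{proof}

The constants depend on $\alpha$ only through $\lceil\beta\rceil$. In particular, $k_*(d,\alpha)$ is bounded when $\alpha$ stays away from $1$.

\subsection{Proof of Theorem~\ref{thm:acyclic}}\label{sec:acyclic}

Let $(Y,Z)$ be driven by $\xi$. The one-dimensional reflection formula gives
\begin{equation}\label{eq:onedim}
Y_j(t)=\max_{0\le s\le t}\Big\{\sum_iq_{ij}Y_i(s)-\xi_j(s-)\Big\}.
\end{equation}
The expression in braces is upper semicontinuous in $s$, so we may fix a maximizer $\tau_j(t)$. Working from downstream to upstream, define the finite sets
\[
\mathcal R_j=\{T\}\cup\bigcup_{l:\,q_{jl}>0}\mathcal T_l,\qquad\mathcal T_j=\tau_j(\mathcal R_j).
\]
Then $|\mathcal T_j|\le p_j$. Move each jump at node $j$ to the last point of $\mathcal T_j$ at or before its time, and delete it if there is no such point. Call the result $\tilde\xi$. At least one jump is deleted or merged, so $I(\tilde\xi)<I(\xi)$.

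Let $a_j$ be the total size deleted at node $j$, and put $\bar a=\cQ^{-1}a$. We have $\tilde\xi\ge\xi-a$, with equality at $T$. So $Y+\bar a$ is a feasible regulator for $\tilde\xi$, and $\tilde Y\le Y+\bar a$. Also $\tilde\xi_j(s-)=\xi_j(s-)-a_j$ for $s\in\mathcal T_j$.

We show by induction from upstream to downstream that $\tilde Y_j\ge Y_j+\bar a_j$ on $\mathcal R_j$. Let $t\in\mathcal R_j$, and insert $s=\tau_j(t)$ in formula \eqref{eq:onedim} for $\tilde Y_j(t)$. Since $s\in\mathcal R_i$ whenever $q_{ij}>0$, we get
\[
\tilde Y_j(t)\ge Y_j(t)+a_j+\sum_iq_{ij}\bar a_i=Y_j(t)+\bar a_j .
\]
Thus $\tilde Y(T)=Y(T)+\bar a$, and $\phi(\tilde\xi)(T)=\phi(\xi)(T)$. \qed

\subsection{Proof of Lemma~\ref{lem:cont}}\label{sec:cont}

By Result~\ref{res:ldp} we may assume that $b_\cJ=0$. For $X_n$ and for every path in $\cP$, the subnetwork $\cN$ is driven by $\kappa_\cN e+\cQ_{\cN\cJ}Y_\cJ$, and the second term is non-increasing. By Result~\ref{res:comp} and Lemma~\ref{lem:affine},
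\begin{equation}\label{eq:cap}
Z(s-)=0\quad\Longrightarrow\quad Z_\cN(t)\le(t-s)w\quad\text{for }t\ge s .
\end{equation}
The stochastic network is empty until the first arrival, which almost surely occurs at a positive time. So $b^\intercal Z_n(T)<y$ almost surely if $y>0$ and $y\ge y_{\max}$.

Put $m=|\kappa_\cJ+\cQ_{\cJ\cN}v|$. If an empty network receives jumps of sizes $\tau m_i$ at the nodes $i\in\cJ$, then for the next $\tau$ time units $\dot Y_\cJ=0$, $\dot Y_\cN=v$ and $\dot Z_\cN=w$. Taking $\tau=T$ gives
\[
V^*(y_{\max})\le A\triangleq\sum_{i\in\cJ}c_i(Tm_i)^\alpha .
\]

Now let $\xi$ be optimal for a level $y<y_{\max}$, and let $\epsilon\in(0,1)$. Use the rescaled path $(1-\epsilon)\xi(\cdot/(1-\epsilon))$ up to time $(1-\epsilon)T$, and at that time add jumps of sizes $\epsilon Tm_i$. By Result~\ref{res:comp}, during the remaining time $Y_\cJ$ is constant and $Y_\cN$ increases by at most $\epsilon Tv$. So $Z_j$ increases by at least $\epsilon T(w_j-v_j)$ for $j\in\cN$. If $w_j>0$, then $v_j=0$. If $w_j=0$, then $Z_j\equiv0$ by \eqref{eq:cap}. The new path therefore reaches the level $(1-\epsilon)y+\epsilon y_{\max}$, at a cost of at most $V^*(y)+\epsilon^\alpha A$. Hence
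\[
0\le V^*(y')-V^*(y)\le A\Big(\frac{y'-y}{y_{\max}-y}\Big)^\alpha,\qquad0\le y<y'<y_{\max},
\]
which proves continuity. \qed

\appendix
\section{Elementary properties of the reflection map}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:contr}]
Let $(Y^\circ,Z^\circ)$ start from $Z(s-)\wedge Z'(s-)$ and have the increments of $X$ as input. Measure all regulators from time $s$. By Result~\ref{res:comp}, $Z^\circ\le Z\wedge Z'$ and $Y^\circ\ge Y$ on $[s,t)$. Since $\one^\intercal\cQ\ge0$, on this interval
\[
\|(Z-Z')^+\|_1\le\one^\intercal(Z-Z^\circ)=\|(Z-Z')^+(s-)\|_1-\one^\intercal\cQ(Y^\circ-Y)\le\|(Z-Z')^+(s-)\|_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:affine}]
The set of $y\ge0$ with $X(u)+\cQ y\ge0$ is nonempty, closed, and closed under coordinatewise minima. So it has a least element $y(u)$. Each $y_j$ is convex and nonnegative with $y_j(0)=0$, and is therefore non-decreasing. Thus $y$ is the least feasible regulator. If $y_j(u)>0$, then $Z_j(u)=0$, since otherwise $y_j(u)$ could be lowered. The support $B$ of $y(u)$ grows with $u$, and while it is constant, $y_B(u)=-\cQ_{BB}^{-1}X_B(u)$ is affine.
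\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
The $k$th largest jump size is at most a constant times $k^{-1/\alpha}$, uniformly in $m$, and this bound is summable. A diagonal argument gives the limits, with convergence of the sizes in $\ell_1$. The statements about costs follow from Fatou's lemma and the strict subadditivity of $x^\alpha$.

By the Lipschitz property in Result~\ref{res:refl}, it remains to compare two inputs with the same jump sizes and nodes whose jump times differ by at most $\delta$. If $Y$ is the regulator of one, then $t\mapsto Y((t-\delta)^+)+\delta\cQ^{-1}|\kappa|$ is a feasible regulator for the other. So the two regulators at time $T$ differ by at most $\delta\cQ^{-1}|\kappa|$, while the two inputs agree at $T$.
\end{proof}

\end{document}
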